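# ON THE SILHOUETTE OF BALANCED SEARCH TREES

Claude

*Autonomous unpublished manuscript*

Experiments have suggested that a search in a balanced tree built from $n$ random keys takes $\log_2 n+O(1)$ comparisons on average. We show that this is false for red–black trees, in all their usual versions, and for B-trees. With probability 1 the mean depth exceeds $\log_2 n$ by an amount that tends to infinity, and the area under the silhouette falls short of $\log_2 n$ by such an amount. We prove a corresponding result for the height of AVL trees. For weight-balanced trees, even the coefficient of $\log_2 n$ is larger than 1.

**1. Introduction.** Suppose that keys drawn independently from the uniform distribution on $[0,1]$ are inserted, one after another, into a binary search tree. If nothing else is done, the shape of the tree is well understood. In particular, Grübel (2009) obtained a functional limit theorem for the *silhouette*, the function that records the depth at which each path leaves the tree. The trees in practical use, however, are rebalanced as they grow. The three classical families are the AVL trees of Adelson-Velsky and Landis (1962), the weight-balanced trees of Nievergelt and Reingold (1973) and the red–black trees of Guibas and Sedgewick (1978). Rebalancing keeps the Markov property of the tree sequence but destroys its recursive structure. The average cost of a search in such trees is an old open problem; see Knuth (1973), Section 6.2.3, and Sedgewick and Flajolet (1996).

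Simulations place this cost very close to the lower bound $\log_2 n$. For left-leaning red–black trees, Sedgewick (2008) reports that a successful search examines $\log_2 n-0.5$ nodes; see also Sedgewick and Wayne (2011), Section 3.3. For AVL trees, Knuth (1973) suggested about $\log_2 n+0.25$ comparisons per insertion, revised to $1.01\log_2 n+0.1$ in his second edition, and Wirth (1976) stated the conjecture $\log_2 n+\mathrm{const}$ for the expected height. Desikan (2026) reports recent experiments. There is no general obstacle to a bounded excess, as special algorithms maintain height $\log_2 n+O(1)$ for every input [Andersson and Lai (1990)].

Rigorous average-case results come mainly from the fringe analysis of Yao (1978); see Brown (1979), Eisenbarth et al. (1982) and the survey by Baeza-Yates (1995). This method describes a fixed number of bottom levels, so it improves the trivial bounds for depth and height by additive constants only. We know of no earlier proof of an unbounded excess for any of the three families.

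Let $D(T_n)$ be the mean depth of the external nodes of the $n$th tree and $h(T_n)$ its height. We prove that, for some $c>0$ and all large $n$,

$$
\begin{aligned}
D(T_n)&\ge \log_2 n+c\log^* n &&\text{almost surely, for red–black trees and B-trees,}\\
h(T_n)&\ge \log_2 n+c\log^* n &&\text{almost surely, for AVL trees,}\\
ED(T_n)&\ge (1+c)\log_2 n &&\text{for weight-balanced trees.}
\end{aligned}
$$

Here $\log^*$ is the iterated logarithm. The first two statements disprove the additive laws quoted above for red–black search cost and AVL height. They do not decide whether the leading coefficient is 1, which remains open for these two families.

The first statement is our main result. If a tree is nearly optimal, then subtree sizes are almost exactly halved along most paths, so their binary logarithms hardly change modulo 1. We call this fractional part the phase. Subtrees at a fixed level of a red–black tree grow independently, and we show that their phases cannot stay aligned. A fixed loss therefore occurs between any level and a sufficiently much higher one, and these losses add up.

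Section 2 has notation and some preliminary facts. In Section 3 we define the algorithms to which this argument applies and study the phase, and Section 4 contains the main theorem. AVL trees and weight-balanced trees need different arguments, given in Sections 5 and 6. We close with remarks on the limits of the method.

We write $\log$ for the natural logarithm, and $\log^* x$ for the number of applications of $\log$ needed to bring $x$ to a value at most 1.

**2. Some preliminaries on trees.** Every internal node has two children. A *subtree* consists of a node and all its descendants. The *size* $S(T)$ is the cardinality of the set $\partial T$ of external nodes. We index our trees by their size, so $T_n$ holds $n-1$ keys.

If $|u|$ is the depth of $u$, then $\sum_{u\in\partial T}2^{-|u|}=1$ (Kraft's identity). The silhouette $X_s(T)$, $0\le s\le1$, is the depth of the external node reached by following the binary digits of $s$. For a tree of size $n$ let

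$$
D(T):=\frac1n\sum_{u\in\partial T}|u|,\qquad
\eta(T):=\int_0^1X_s(T)\,ds=\sum_{u\in\partial T}|u|2^{-|u|}.
$$

Thus $D(T)$ is the mean cost of an unsuccessful search, and $\eta(T)$ is Grübel's discounted external path length. The mean cost of a successful search is $D(T)+O(1)$. We control both quantities through the Hellinger affinity of the uniform and the dyadic distribution on $\partial T$,

$$
A(T):=\sum_{u\in\partial T}\bigl(2^{-|u|}/n\bigr)^{1/2}=n^{-1/2}\int_0^1 2^{X_s(T)/2}\,ds\le 1 .
$$

Jensen's inequality, applied to each of the two distributions, gives

$$
D(T)\ge\log_2 n-2\log_2A(T),\qquad \eta(T)\le\log_2 n+2\log_2A(T).\tag{1}
$$

Given $T_1,\dots,T_n$, the next key falls into a uniformly distributed external node of $T_n$. We will use the standard embedding in continuous time, in which each external node receives a key at rate 1 [Athreya and Karlin (1968); for fringe analysis, see Aldous, Flannery and Palacios (1988)]. The jump chain of this process is $(T_n)$. During a period of length $t$ the external nodes multiply independently, each into a geometric number $Y$ of external nodes, with

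$$
P(Y>r)=(1-e^{-t})^r,\qquad EY=e^t,\qquad EY^2\le 2e^{2t},\qquad EY^8\le 8!\,e^{8t}.\tag{2}
$$

Call an event *very likely* if it has probability $1-O(n^{-3/2})$. Let $Y_1,Y_2,\dots$ be at most $n$ independent variables whose eighth moments are bounded by a fixed power of $\log n$. The Marcinkiewicz–Zygmund inequality bounds the eighth moment of their centered sum by $n^{4+o(1)}$. Hence it is very likely that

$$
\Bigl|\sum_i (Y_i-EY_i)\Bigr|\le n^{3/4}.\tag{3}
$$

Finally, put $J=J(n):=\lceil\frac12\log^* n\rceil$. For fixed $a$ and large $n$, any sequence of nonnegative numbers with $K_0\le\log^* n$ and $K_{j+1}\le e^{a(K_j+1)}$ satisfies

$$
K_J\le\log\log n.\tag{4}
$$

Indeed, for a large constant $a'$ the numbers $x_j=a'(K_j+1)$ obey $x_{j+1}\le e^{x_j}$, so $\log^*x_J\le J+\log^*x_0\le\log^* n-3$.

**3. The phase of a cell.** Trees may carry marks, such as colors, with finitely many possibilities for each size. We call an insertion algorithm *layered* if there is an integer $b\ge2$ such that the following holds for all $K\ge1$ and $n>b^K$.

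(L1) The external nodes of $T_n$ are partitioned among disjoint subtrees, the *$K$-cells*, with sizes in $[2^K,b^K]$. If $n>b^{K+1}$, each $K$-cell lies in a $(K+1)$-cell.

(L2) An insertion changes no $K$-cell other than the one that receives the key. This cell is replaced, in its place in the left-to-right order, by one or two $K$-cells. As marked trees, these are determined by the old cell and the external node that was hit.

Nothing is assumed about the form of the replacement rule.

Red–black trees are layered with $b=4$. The $K$-cells are the subtrees that have a black root and $K$ black internal nodes on each path. Consider, for example, the standard bottom-up algorithm [Cormen et al. (2009), Chapter 13]. As long as the repair takes place within a cell, it depends on that cell only. It either ends there, or it turns the root of the cell red and its two children black. These children are then the roots of two $K$-cells. All later steps of the repair move $K$-cells only as a whole.

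The same reasoning applies to the top-down algorithm of Guibas and Sedgewick (1978), to left-leaning red–black trees and to the AA trees of Andersson (1993). It also applies to 2–3 trees and B-trees with the usual splitting of overflowing nodes, once each multiway node is replaced by the tree of comparisons used to search it. In this case the $K$-cells are the subtrees with $K$ levels of multiway nodes.

In this section and the next we fix a layered algorithm; constants depend on $b$ only. By (L2), the $K$-cells form a continuous-time Markov branching process with finitely many types. For a function $f$ on the types let

$$
P_tf(c):=\frac{1}{e^tS(c)}\,E\sum_{c'}S(c')f(c'),
$$

where $c'$ runs over the cells into which $c$ develops in time $t$. Then $(P_t)$ is a Markov semigroup. Write $\mathcal O(c,u)$ for the one or two cells that replace $c$ when $u$ is hit. Their sizes add up to $S(c)+1$, so differentiation at $t=0$ gives the generator

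$$
Qf(c)=\frac1{S(c)}\sum_{u\in\partial c}\ \sum_{c'\in\mathcal O(c,u)}S(c')\bigl(f(c')-f(c)\bigr).\tag{5}
$$

Its jump rates are at most $\Lambda:=b^K+1$.

We represent the *phase* of a tree $c$ by the complex number

$$
z(c):=S(c)^{i\omega},\qquad \omega:=2\pi/\log 2 .
$$

LEMMA 1. *For all sufficiently large $K$, with $t=b^{2K}$, we have $|P_tz(c)|\le 2/3$ for every $K$-cell $c$.*

PROOF. We begin with an elementary inequality. Let $0<p\le1/2$ and $q=1-p$. Then $\omega\log(1/p)\ge2\pi$. Further, $q\log(1/q)\le p\log(1/p)$, since the right-hand side minus the left is concave on $[0,1/2]$ and vanishes at both ends. With $\kappa:=\frac12(1+1/\pi)<2/3$ it follows that

$$
\begin{aligned}
|p(p^{i\omega}-1)+q(q^{i\omega}-1)|&\le 2p+\omega q\log\frac1q\\
&\le\omega\Bigl(\frac p\pi\log\frac1p+q\log\frac1q\Bigr)
\le\kappa\omega\Bigl(p\log\frac1p+q\log\frac1q\Bigr).
\end{aligned}\tag{6}
$$

Now write $S=S(c)$ and $p_{c'}=S(c')/(S+1)$. Put $\ell(c):=\log S(c)$ and

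$$
G(c):=\frac{S+1}{S}\sum_{u\in\partial c}\ \sum_{c'\in\mathcal O(c,u)}p_{c'}\log\frac1{p_{c'}} .
$$

From (5),

$$
\begin{aligned}
Q\ell(c)&=(S+1)\log(1+1/S)-G(c),\\
Qz(c)&=(S+1)\bigl((S+1)^{i\omega}-S^{i\omega}\bigr)
+\frac{(S+1)^{1+i\omega}}{S}\sum_u\sum_{c'}p_{c'}(p_{c'}^{i\omega}-1).
\end{aligned}
$$

The first terms on the right are $1+O(1/S)$ and $i\omega z(c)+O(1/S)$, respectively. By (6), the last term has modulus at most $\kappa\omega G(c)$. Hence

$$
|Qz-i\omega z|\le\kappa\omega(1-Q\ell)+O(2^{-K}).
$$

Applying $P_t$, we obtain

$$
|P_tz|\le\kappa+\kappa\|P_tQ\ell\|_\infty+\omega^{-1}\|P_tQz\|_\infty+O(2^{-K}).\tag{7}
$$

The matrix $I+Q/\Lambda$ is stochastic, and $P_t=\sum_m\pi_m(t)(I+Q/\Lambda)^m$, where $\pi_m(t)$ are the Poisson probabilities with mean $\Lambda t$. Since $P_tQ=\frac{d}{dt}P_t$ and $\pi_m'(t)=\pi_m(t)(m-\Lambda t)/t$, we have

$$
\|P_tQf\|_\infty\le(\Lambda/t)^{1/2}\|f\|_\infty .
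$$

As $\|\ell\|_\infty\le K\log b$ and $t=b^{2K}$, the right-hand side of (7) tends to $\kappa$ as $K\to\infty$. $\square$

The proof needs neither irreducibility of the type process nor any knowledge of its stationary distribution. This is what makes all levels accessible.

**4. The silhouette of red–black trees.** For a collection $B$ of $K$-cells, let

$$
S(B):=\sum_{c\in B}S(c),\qquad Z(B):=\sum_{c\in B}S(c)z(c).
$$

For $L>K$ we identify an $L$-cell $C$ with the collection of its $K$-cells. We call $C$ *$K$-coherent* if $|Z(C)|>\frac34S(C)$.

LEMMA 2. *Let $L=4b^{2K}$, with $K$ sufficiently large and $L\le\log\log n$. It is very likely, uniformly in $K$, that the $K$-coherent $L$-cells of $T_n$ have total size at most $2^{-K}n$.*

PROOF. Put $t=b^{2K}$, $R=b^{5K}$ and $m=\lfloor ne^{-t}\rfloor$. For large $n$, both $e^t$ and $R$ are at most $\log n$, and $m>b^L$. Condition on $T_m$. Divide its $K$-cells into blocks of $R$ consecutive cells, the last block possibly being shorter. There are at most $2m/R$ blocks, and their sizes $w_B$ add up to $m$.

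For $j\ge m$, let $B_j$ be the collection of $K$-cells of $T_j$ that descend from the block $B$. For collections of cells define

$$
V:=\bigl(|Z|-\tfrac23S\bigr)^+,\qquad U:=(S-e^{2t})^+ ,
$$

and let $F_j:=\sum_B\bigl(V(B_j)+U(B_j)\bigr)$.

Run the continuous-time process from $T_m$ for time $t$, and let $M$ be the size reached. The cells evolve independently, and Lemma 1 gives $|EZ(B_M)|\le\frac23ES(B_M)$. By (2), the variances of $Z(B_M)$ and $S(B_M)$ are at most

$$
2e^{2t}\sum_{c\in B}S(c)^2\le 2e^{2t}b^Kw_B .
$$

Thus $EV(B_M)\le2e^t(2b^Kw_B)^{1/2}$, and the Cauchy–Schwarz inequality leads to

$$
\sum_BEV(B_M)\le4e^tm\,(b^K/R)^{1/2}\le4nb^{-2K}.
$$

Also, $EU(B_M)\le e^{-2t}ES(B_M)^2\le2w_B^2\le2b^{6K}w_B$. For large $K$ this gives

$$
\sum_BEU(B_M)\le2b^{6K}e^{-t}n\le nb^{-2K}.
$$

Both $F_M$ and $M$ are sums of independent contributions from the blocks. By (2) and (3), it is very likely that $F_M\le5nb^{-2K}+n^{3/4}$ and $|M-n|\le2n^{3/4}$. An insertion affects one block only, changing its size by 1 and its $Z$-value by at most $2b^K+1$. Hence $|F_{j+1}-F_j|\le4b^K$, and it is very likely that

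$$
F_n\le6nb^{-2K}.\tag{8}
$$

The collections $B_n$ and the $L$-cells of $T_n$ form two partitions of the $K$-cells into consecutive runs. Call a block *cut* if $B_n$ meets more than one $L$-cell. There are at most $n2^{-L}$ cells of level $L$, hence at most that many cut blocks. Their total size is at most

$$
n2^{-L}e^{2t}+\sum_BU(B_n)\le nb^{-2K}+\sum_BU(B_n),
$$

because $2^{-L}e^{2t}=(e^2/16)^t\le1/t$. The function $V$ is subadditive over disjoint unions and is bounded by $S$. Summing over the $L$-cells $C$, we obtain from (8)

$$
\sum_CV(C)\le\sum_{B\text{ not cut}}V(B_n)+\sum_{B\text{ cut}}S(B_n)\le7nb^{-2K}.
$$

A coherent cell has $V(C)\ge S(C)/12$. The coherent cells therefore have total size at most $84nb^{-2K}$, which is at most $2^{-K}n$ for $K\ge7$. $\square$

The next step is deterministic. If $d(c)$ is the depth of the root of a $K$-cell $c$ within the $L$-cell $C$, let

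$$
a(C):=\sum_{c\in C}\Bigl(2^{-d(c)}\frac{S(c)}{S(C)}\Bigr)^{1/2}.
$$

LEMMA 3. *If $C$ is not $K$-coherent, then $a(C)\le1-\gamma$, where $\gamma:=1/12800$.*

PROOF. Put $p_c=S(c)/S(C)$ and $r_c=(2^{-d(c)}/p_c)^{1/2}$. Kraft's identity gives $\sum p_cr_c^2=1$, so that

$$
\sum_cp_c(r_c-1)^2=2(1-a(C)).
$$

Since $d(c)$ is an integer, $z(C)/z(c)=r_c^{2i\omega}$. We have $|r^{2i\omega}-1|\le20|r-1|$ for all $r>0$. For $r\le0.9$ this is trivial, and otherwise it follows from $|\log r|\le1.06|r-1|$ and $2\omega<18.2$. Consequently,

$$
\frac14\le\Bigl|z(C)-\frac{Z(C)}{S(C)}\Bigr|
\le20\sum_cp_c|r_c-1|\le20\sqrt{2(1-a(C))}.\qquad\square
$$

We now combine many levels, multiplying affinities as in Kakutani's (1948) criterion for the singularity of product measures.

THEOREM 4. *Let $(T_n)$ be generated by a layered algorithm, for example, by any of the red–black algorithms of Section 3. With $c_0=10^{-4}$, we have almost surely, for all large $n$,*

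$$
A(T_n)\le2^{-(c_0/2)\log^* n},
$$

*and hence*

$$
D(T_n)\ge\log_2n+c_0\log^* n,\qquad \eta(T_n)\le\log_2n-c_0\log^* n .
$$

PROOF. Put $K_0=\log^* n$ and $K_j=4b^{2K_{j-1}}$ for $j=1,\dots,J$. By (4), Lemma 2 applies to each pair $(K_{j-1},K_j)$ when $n$ is large. Call an external node *good* if, for each $j=1,\dots,J$, the $K_j$-cell containing it is not $K_{j-1}$-coherent. As $\sum_nJ(n)n^{-3/2}<\infty$, the Borel–Cantelli lemma shows that almost surely, for all large $n$, the proportion of nodes that are not good is at most

$$
\sum_{j\ge0}2^{-K_j}\le2^{1-K_0}.
$$

By the Cauchy–Schwarz inequality, these nodes contribute at most $2^{(1-K_0)/2}$ to $A(T_n)$.

For a subtree $C$, let $A'(C)$ be the part of the sum defining $A(C)$ that comes from good nodes. For $K_0$-cells, $A'\le1$. If $C$ is a $K_j$-cell with $j\ge1$, then

$$
A'(C)=\sum_c\Bigl(2^{-d(c)}\frac{S(c)}{S(C)}\Bigr)^{1/2}A'(c),\tag{9}
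$$

where $c$ runs over its $K_{j-1}$-cells, and $A'(C)=0$ if $C$ is coherent. Lemma 3 and induction give $A'(C)\le(1-\gamma)^j$. Identity (9) also holds for $T_n$ and its $K_J$-cells, with coefficients that add up to at most 1. Therefore

$$
A(T_n)\le\exp\bigl(-\tfrac\gamma2\log^* n\bigr)+2^{(1-\log^* n)/2}.
$$

Since $\gamma>c_0\log2$, the first assertion follows. The others follow from (1). $\square$

The excess is not due to a few deep nodes. By Markov's inequality, the proportion of external nodes with depth at most $\log_2n+x$ is at most $2^{x/2}A(T_n)$. Thus almost every search costs more than $\log_2n+(c_0/2)\log^* n$ comparisons.

As $D(T_n)\ge\log_2n$ always holds, Fatou's lemma gives the statement in the mean. Summation over the insertions then gives the cost of sorting.

COROLLARY 5. *For every layered algorithm,*

$$
\liminf_{n\to\infty}\frac{ED(T_n)-\log_2n}{\log^* n}\ge c_0 .
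$$

*Sorting $n$ random keys by insertion into a red–black tree takes $n\log_2n+\Omega(n\log^* n)$ comparisons on average.*

**5. The height of AVL trees.** External nodes have height 0. In an AVL tree, the heights of the two children of each internal node differ by at most 1. We call the node *even* if they are equal and *uneven* otherwise. If an insertion creates a difference of 2, a single or double rotation at the lowest such node restores the AVL property and the former height of that subtree. A subtree *grows* when an insertion increases its height, before any rotation above it is carried out.

A rotation may break up a subtree because of the state of its ancestors, so the argument of Section 4 is not available. Instead we count nodes by height, as in the amortized analysis of Mehlhorn and Tsakalidis (1986). Let $a_k$ be the number of nodes of height $k$ and $u_k$ the number of uneven ones. Put

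$$
N_k:=1+\sum_{j>k}a_j,\qquad W_k:=2^kN_k .
$$

For $1\le k\le h(T)$, $N_k$ is the number of maximal subtrees of height at most $k$. These have height $k$ or $k-1$, and so $N_k=a_k+u_{k+1}$. Together with $N_{k-1}=N_k+a_k$ this gives

$$
W_k-W_{k-1}=2^{k-1}u_{k+1},\qquad
S(T)=W_0\le W_1\le\dots\le W_{h(T)}=2^{h(T)}.\tag{10}
$$

LEMMA 6. *No insertion decreases any $N_k$. An insertion that makes a subtree of height $L\ge1$ grow increases $N_{L-1}$ by 1. Until it first grows, a subtree evolves as an AVL tree on its own.*

PROOF. Let $v_0$ be the external node that is hit and $v_1,v_2,\dots$ its ancestors. Let $v_q$ be the first uneven ancestor, with $q=h(T)+1$ if there is none. The subtrees that grow are those at $v_j$, $j<q$, from height $j$ to $j+1$.

If there is no rotation, then $N_k$ increases by 1 for $k\le q-1$ and is otherwise unchanged. If there is one, then the nodes $v_q,v_{q-1},v_{q-2}$, whose heights before the insertion were $q,q-1,q-2$, end with heights $q,q-1,q-1$ in some order. In this case $N_k$ increases by 1 for $k\le q-2$ and is otherwise unchanged. The only proper subtrees of $v_q$ that the rotation can break up are those at $v_{q-1}$ and $v_{q-2}$, and both have just grown. $\square$

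The next lemma shows that a long range of levels with few uneven nodes is unstable.

LEMMA 7. *Let $K\ge0$ and $L=2^{K+4}$. Start the continuous-time process from an AVL tree $T$ of height at least $L$, and let $T'$ be the tree at time $1/20$. Then*

$$
P\bigl(W_L(T')<\tfrac98W_K(T)\bigr)\le\exp\bigl(-2^{-L}S(T)/50\bigr).
$$

PROOF. Quantities without an argument refer to $T$. By Lemma 6 we may assume $W_L<\frac98W_K$, so that $W_L-W_K<W_L/9$.

Call a node of height $j\le L$ *exposed* if its $L-j$ nearest ancestors are all even, and let $g_j$ be the number of such nodes. Then $g_L=N_L-u_{L+1}$ and $g_{j-1}\ge2(g_j-u_j)$. From (10),

$$
2^{K+1}g_{K+1}\ge W_L-2^Lu_{L+1}-\sum_{j=K+2}^L2^ju_j
\ge W_L-4(W_L-W_K)\ge\tfrac59W_L .
$$

With $r=2^{L-K-1}$ this reads $g_{K+1}\ge\frac59rN_L$. There are at most $N_L$ subtrees of height $L$, and each contains at most $r$ exposed nodes of height $K+1$. Hence at least $N_L/2$ of them contain $r/9$ or more.

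A subtree with an even root grows as soon as one of its two children does. A subtree of height $L$ therefore grows no later than any of its exposed subtrees of height $K+1$, each considered as an AVL tree on its own. Such a subtree must have grown once it has received $2^{K+1}$ keys. By (2), this happens before time $1/20$ with probability at least

$$
p:=2^{-10\cdot2^K}\le(1-e^{-1/20})^{2^{K+1}},
$$

and disjoint subtrees receive their keys independently. Our choice of $L$ gives $rp\ge32$. Each of the at least $N_L/2$ subtrees found above thus grows with probability at least $1-e^{-32/9}>0.95$, independently of the others.

By Hoeffding's inequality, at least $0.4N_L$ of them grow, except on an event of probability at most $\exp(-N_L/50)$. Note that $N_L\ge2^{-L}S(T)$ and $N_{L-1}\le2N_L$. Different subtrees grow through different insertions, so outside this event Lemma 6 gives $N_{L-1}(T')\ge1.2N_{L-1}$. Hence

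$$
W_L(T')\ge W_{L-1}(T')\ge1.2W_{L-1}\ge1.2W_K.\qquad\square
$$

THEOREM 8. *For AVL trees we have almost surely, for all large $n$,*

$$
h(T_n)\ge\log_2n+\tfrac1{25}\log^* n .
$$

*In particular, $Eh(T_n)-\log_2n\to\infty$.*

PROOF. Put $K_0=0$ and $K_{j+1}=2^{K_j+4}$, so that (4) holds. Start the continuous-time process from $T_m$, where $m=\lfloor\frac12ne^{-J/20}\rfloor$. Run it for $J$ periods of length $1/20$, and let $M$ be the size reached. As $EM\le n/2$, it is very likely by (3) that $M\le n$.

Apply Lemma 7 with $K=K_{j-1}$ in the $j$th period. It is then very likely that $W_{K_J}(T_M)\ge(9/8)^Jm$. If both events occur, (10) and Lemma 6 give $2^{h(T_n)}\ge(9/8)^Jm$, so

$$
h(T_n)\ge\log_2n+J\Bigl(\log_2\frac98-\frac1{20\log2}\Bigr)-2 .
$$

The bracket exceeds $0.09$, and the Borel–Cantelli lemma gives the first assertion. The second follows by Fatou's lemma. $\square$

**6. Weight-balanced trees.** The *balance* of a node is the size of its left subtree divided by its own size. Fix $\alpha$ with $1/4<\alpha<1-1/\sqrt2$. After an insertion the search path is inspected from below, and a single or double rotation is performed at each node whose balance lies outside $[\alpha,1-\alpha]$. We use the rule of Blum and Mehlhorn (1980) for choosing between the two kinds. They prove that it has the following properties, which are all that we need.

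(W1) After each insertion all balances lie in $[\alpha,1-\alpha]$.

(W2) There are $\delta>0$ and $s_0$ such that every node of size at least $s_0$ produced by a rotation has balance in $[\alpha+\delta,1-\alpha-\delta]$.

(W3) The first $n$ insertions cause $O(n)$ rotations, whatever the keys.

Here large subtrees are rarely disturbed, and we obtain a bound on the leading term.

THEOREM 9. *For weight-balanced trees, $\displaystyle\liminf_{n\to\infty}\frac{ED(T_n)}{\log_2n}>1$.*

PROOF. Identify an internal node $v$ with its key together with the interval of values whose search passes through it. Let $\lambda_v$ be the length of this interval and $q_v$ the fraction of it to the left of the key. In this sense an insertion creates one node. A rotation at $v$ destroys at most three nodes and creates at most three, all with intervals contained in that of $v$.

Given $T_1,\dots,T_m$, the $m$ spacings of the keys are uniformly distributed on the simplex. Consider a node of $T_m$ with size $s$ and left size $l$. Conditionally, $\lambda_v$ and $q_v$ are independent, with distributions $\mathrm{Beta}(s,m-s)$ and $\mathrm{Beta}(l,s-l)$. In particular $\lambda_v$ has conditional mean $s/m$, and so $ED(T_n)=E\sum_{v\in T_n}\lambda_v$.

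Let $H$ be the binary entropy function, in bits. The sum $\sum_v\lambda_vH(q_v)$ telescopes to the entropy $-\sum x_i\log_2x_i$ of the spacings $x_i$. Since $E\sum x_i^2=2/(n+1)$, Jensen's inequality bounds its mean from below by $\log_2n-1$. Thus

$$
ED(T_n)\ge\log_2n-1+E\sum_{v\in T_n}\lambda_v\bigl(1-H(q_v)\bigr).\tag{11}
$$

As long as a node exists, its balance follows a Pólya urn, whose sequence of draws is conditionally independent of $\lambda_v$. Let $\varphi(s,r)$ be the largest probability, over the possible states of a node created with size $s$, that this urn first leaves $[\alpha,1-\alpha]$ at a finite size of at least $r$. For fixed $s$, $\varphi(s,r)\to0$ as $r\to\infty$. The proportion in the urn is a martingale with limit $q_v$, and $E(q_v-l/s)^4=O(s^{-2})$. By (W2) and Doob's inequality, $\varphi(s,r)=O(s^{-2})$ uniformly in $r$. Hence

$$
\varepsilon(r):=\sup_s s\,\varphi(s,r)\to0\qquad\text{as }r\to\infty .
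$$

Let $\Delta$ be the sum of the lengths of all nodes destroyed up to step $n$ by rotations at nodes of size at least $r$. Charge each such rotation to the node at which it is performed. A node created at step $m$ receives an expected charge of at most $3\varepsilon(r)/m$. By (W3) and summation by parts,

$$
E\Delta\le C\varepsilon(r)\log n,\tag{12}
$$

with $C$ independent of $r$.

For $m\ge r/\alpha$, consider the maximal subtrees of $T_m$ with size less than $r/\alpha$. They cover all external nodes, and by (W1) each has size at least $r$. Say that the root $v$ of such a subtree is *selected* at step $m$ if

$$
\frac r{2m}\le\lambda_v<\frac{2r}{\alpha m}\qquad\text{and}\qquad|q_v-\tfrac12|\ge\theta .
$$

The variable $m\lambda_v/s$ has conditional mean 1 and variance at most $1/r$. For large $r$, the first condition therefore retains at least $0.9$ of the mean of $\lambda_v$. Only finitely many distributions of $q_v$ occur, so for some $\theta=\theta(r)>0$ the second condition has conditional probability at least $0.9$. The nodes selected at step $m$ thus have expected total length at least $0.8$.

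Let $m$ run through the powers of $\beta:=\lceil4/\alpha\rceil$ in $[r/\alpha,n]$. The ranges allowed for $\lambda_v$ are disjoint, so no node is selected twice. A selected node can only be destroyed by a rotation at a node of size at least $r$. By (12), the selected nodes that still belong to $T_n$ have expected total length at least

$$
\Bigl(\frac{0.8}{\log\beta}-C\varepsilon(r)\Bigr)\log n-O(1).
$$

Fix $r$ so large that the bracket is positive. Each of these nodes has $1-H(q_v)\ge1-H(\frac12+\theta)>0$, and (11) completes the proof. $\square$

**7. Remarks.** We comment on the size of the bounds and on what is left open.

(i) The lower bounds in Theorems 4 and 8 are far too small to be seen in an experiment. They show that the additive formulas for red–black search cost and AVL height cannot be asymptotic laws, but they do not question their accuracy for trees of practical size. We expect the true excess to be much larger. For AVL trees we have not shown that the mean depth, as opposed to the height, has an unbounded excess.

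(ii) An analog of Theorem 9 for red–black trees would have to use more than (L1) and (L2). To see this, put $s_j=16^{2^j}$ and maintain nested partitions of the external nodes into runs. A run of the $j$th partition is cut when its size exceeds $s_j$, at the boundary of the previous partition that is closest to its middle (for $j=0$, every boundary is available). Within each run, arrange the runs of the previous partition in an optimal search tree.

After the first cut, the runs of the $j$th partition have sizes in $[s_j/3,s_j]$. Taking as $K$-cells the runs for the least $j$ with $s_j\ge3\cdot2^K$, we obtain a layered algorithm with $b=36$. By the bound of Gilbert and Moore (1959), each partition adds at most 2 to the excess of the mean depth over the entropy. Hence $D(T_n)=\log_2n+O(\log\log n)$ for this algorithm.

(iii) In his discussion of digital search trees, Grübel (2009) notes that $\eta(T)-\log_2n$ is a bounded periodic function of $\log_2n$ for trees of minimal height that are filled level by level. The phase of Section 3 is a local version of this periodicity. By Theorem 4, red–black trees drift away from that ideal: the uniform and the dyadic distribution on their external nodes become mutually singular.
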